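\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\e}{\mathbf e}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\Err}{\mathcal E}
\newcommand{\hf}{\tfrac12}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Zeros of linear combinations of $L$-functions]{Zeros of linear combinations of $L$-functions near the critical line without a zero density hypothesis}
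\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a linear combination of $J\ge2$ orthogonal $L$-functions $L_j$, for instance cuspidal automorphic $L$-functions of arbitrary degrees. We count the zeros of $F$ with $\re s>1/2+1/G$ and $T<\im s\le T+H$, for $3\le G\le\log T$ and $T^\vartheta\le H\le T$, assuming nothing about the zeros of the $L_j$. Up to a relative error $(G/\log T)^{1/11}$, their number is at least the one predicted by the random model, and the excess is bounded by a constant times the number of zeros of the $L_j$ in a slightly larger region. We also prove a converse. This gives a necessary and sufficient condition for Hejhal's conjectured asymptotic formula. We expand the main term to all orders, which yields the optimal error term in a theorem of Lamzouri and Lee.
\end{abstract}

\maketitle

\section{Introduction}

A linear combination of $L$-functions usually has no Euler product, and it has been known since Davenport and Heilbronn \cite{DH} that it may have many zeros off the critical line. Throughout, $J\ge2$, the $b_j$ are non-zero complex numbers, and
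\begin{equation}\label{defF}
F(s)=\sum_{j=1}^Jb_jL_j(s).
\end{equation}
We write $N_f(\sigma)=N_f(\sigma;T,H)$ for the number of zeros $\rho=\beta+i\gamma$ of $f$ with $\beta>\sigma$ and $T<\gamma\le T+H$, counted with multiplicity.

Suppose for the moment that $H=T$, that the $b_j$ are real, and that the $L_j$ share a functional equation. Under the generalized Riemann hypothesis (GRH) and a spacing hypothesis, Bombieri and Hejhal \cite{BH} showed that almost all zeros of $F$ are on the critical line; see \cite{La} for recent unconditional work. They conjectured that $N_F(1/2)\asymp T\log T/\sqrt{\log\log T}$. For $J=2$ and almost all coefficients, Hejhal \cite{He} (see also \cite{He2}) found the order of magnitude of $N_F(1/2+1/G)$ when $(\log T)^\delta\le G\le\log T/(\log\log T)^\kappa$, with $\delta>0$ and $1<\kappa<3$. He conjectured that in this range
\begin{equation}\label{Hejhal}
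N_F\Big(\frac12+\frac1G\Big)\sim K_0\frac{HG}{\sqrt{\log G}}
\end{equation}
with an explicit constant $K_0>0$. Lee \cite{Le} proved \eqref{Hejhal} for Epstein zeta functions of class number $2$ or $3$, when $G$ is a small power of $\log T$. Lamzouri and Lee \cite{LL} proved it for every $J$ in the range $\log\log T\le G\le(\log T)^\nu$, where $\nu\asymp1/J$, with the error term $O(TG/(\log G)^{5/4})$. Their discrepancy bound was later extended to larger $G$ in \cite{Le2}.

These results rest on a zero density estimate
\begin{equation}\label{density}
N_{L_j}(\sigma;T,T)\ll T^{1-c(\sigma-1/2)}(\log T)^C\qquad(\sigma\ge1/2),
\end{equation}
which is assumption A4 of \cite{LL}. It is known for $\mathrm{GL}(1)$ and $\mathrm{GL}(2)$, but not in general. We shall determine what happens without it. Our assumptions are the following.

\begin{enumerate}
\item[B1:] (Euler product) For large $\re s$ we have $L_j(s)=\prod_p\prod_{i\le d}(1-\alpha_{j,i}(p)p^{-s})^{-1}$, where $|\alpha_{j,i}(p)|\le p^\theta$ for some fixed $0\le\theta<1/2$. We write $\log L_j(s)=\sum_n\beta_j(n)n^{-s}$.
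\item[B2:] (Continuation) Each $L_j$ is meromorphic on $\mathbb C$ with finitely many poles, and has polynomial growth in every vertical strip.
\item[B3:] (Orthogonality) There are constants $\xi_j>0$ and $c_{j,k}$ such that
\[
\sum_{n\le x}\frac{\beta_j(n)\overline{\beta_k(n)}}n=\delta_{j,k}\xi_j\log\log x+c_{j,k}+O\Big(\frac1{\log x}\Big).
\]
\end{enumerate}

\begin{rem}
These follow from assumptions A1, A2, A3 and A5 of \cite{LL}, the completed $L$-functions being, as usual, of finite order with finitely many poles. Indeed A1 and A3 give $\sum_p\sum_{m\ge2}|\beta_j(p^m)|^2p^{-m(1-c)}<\infty$ for some $c>0$, so that A5 implies B3.

They also hold unconditionally, with $\xi_j=1$, when $L_j(s)=L(s,\pi_j)$ for distinct unitary cuspidal representations $\pi_j$ of $\mathrm{GL}_{n_j}(\mathbb A_{\mathbb Q})$. For B1 and B2 see \cite[\S2]{Ji}. For B3, write $-(L'/L)(s,\pi_j\times\tilde\pi_k)=\sum\Lambda_{jk}(n)n^{-s}$ for $\re s>1$. By Rankin--Selberg theory $\Lambda_{jj}\ge0$, $|\Lambda_{jk}|^2\le\Lambda_{jj}\Lambda_{kk}$, and this series minus $\delta_{j,k}/(s-1)$ is regular at $s=1$. Consider the measure with masses $\Lambda_{jk}(n)/n$ at the points $\log n$, minus $\delta_{j,k}$ times Lebesgue measure on $(0,\infty)$. Its convolution with a non-negative Schwartz function of small Fourier support is again a Schwartz function. This gives first $\sum_{x<n\le2x}|\Lambda_{jk}(n)|/n\ll1$, and then $\sum_{n\le x}\Lambda_{jk}(n)/n=\delta_{j,k}\log x+O(1)$. Now B3 follows from partial summation and Jiang's theorem \cite[Theorem 1.1]{Ji} that $\sum_p|\beta_j(p^m)|^2(\log p)^2p^{-m}<\infty$ for every $m\ge2$.
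\end{rem}

Let $\X(p)$ be independent random variables, uniform on the unit circle, and extend $\X$ completely multiplicatively. For $\re s>1/2$ put $\log L_j(s,\X)=\sum\beta_j(n)\X(n)n^{-s}$ and $F(s,\X)=\sum b_jL_j(s,\X)$. Let $n_F(\sigma)$ be the expected number of zeros of $F(s,\X)$ with $\beta>\sigma$ and $0<\gamma\le1$. Our main result is the following.

\begin{thm}\label{Main}
Assume B1--B3 and fix $0<\vartheta\le1$. Let $T$ be large, $T^\vartheta\le H\le T$ and $3\le G\le\log T$. Put
\[
\sigma=\frac12+\frac1G,\qquad\Err=\frac{HG}{\sqrt{\log G}}\Big(\frac G{\log T}\Big)^{1/11}.
\]
Then, with a constant $C$ depending only on $\vartheta$, the $b_j$ and the $L_j$,
\begin{equation}\label{twosided}
-C\Err\le N_F(\sigma)-Hn_F(\sigma)\le C\Err+C\sum_{j=1}^JN_{L_j}\Big(\frac12+\frac1{2G}\Big).
\end{equation}
Conversely, let $F_1,\dots,F_J$ be fixed linearly independent combinations of the form \eqref{defF}. If $G\le\log T/\log\log T$, then
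\begin{equation}\label{converse}
\sum_{j=1}^JN_{L_j}\Big(\frac12+\frac2G\Big)\ll\Err+\sum_{i=1}^J\big|N_{F_i}(\sigma)-Hn_{F_i}(\sigma)\big|.
\end{equation}
\end{thm}

The main term has a complete asymptotic expansion, whose second coefficient vanishes.

\begin{thm}\label{Expansion}
Assume B1 and B3. There are constants $K_m$ such that, for every fixed integer $A\ge2$ and all $G\ge3$,
\[
n_F\Big(\frac12+\frac1G\Big)=\frac G{\sqrt{\log G}}\bigg(K_0+\sum_{2\le m<A}\frac{K_m}{(\log G)^{m/2}}+O\Big(\frac1{(\log G)^{A/2}}\Big)\bigg).
\]
Here $K_0=\frac1{4\pi}\E\max_j\mathcal N_j$, where the $\mathcal N_j$ are independent centred real Gaussians of variance $\xi_j/2$; this is the constant of \cite{LL}. If $J=2$, then $K_2\ne0$ for all but at most two values of $|b_1/b_2|$.
\end{thm}

The next corollary is immediate from these two theorems.

\begin{cor}\label{Cor}
Assume B1--B3, and let $T^\vartheta\le H\le T$.
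\begin{enumerate}
\item[(i)] If $G\to\infty$ and $G=o(\log T)$, then $N_F(1/2+1/G)\ge(K_0+o(1))HG/\sqrt{\log G}$. Equality holds under GRH.
\item[(ii)] Formula \eqref{Hejhal} holds for all choices of the $b_j$ and all $G\to\infty$ with $G=o(\log T/\log\log T)$ if and only if
\[
N_{L_j}\Big(\frac12+\frac1G\Big)=o\Big(\frac{HG}{\sqrt{\log G}}\Big)
\]
for all $j$ and all such $G$.
\item[(iii)] If \eqref{density} holds and $H=T$, then $N_F(\sigma)=Tn_F(\sigma)+O(\Err)$ for $3\le G\le c'\log T/\log\log T$, with some $c'>0$. In particular, for $3\le G\le\log T/(\log\log T)^{11}$,
\[
N_F\Big(\frac12+\frac1G\Big)=K_0\frac{TG}{\sqrt{\log G}}+O\Big(\frac{TG}{(\log G)^{3/2}}\Big),
\]
and the exponent $3/2$ cannot be increased in general.
\end{enumerate}
\end{cor}

\begin{rem}
Part (iii) contains the main theorem of \cite{LL}. By (i), the lower bound in \eqref{Hejhal} holds with the conjectured constant for cuspidal $L$-functions of every degree, even in short intervals. We do not prove the matching upper bound unconditionally in that generality. By (ii), it is equivalent to a density estimate for the $L_j$ which, as far as we know, is open.
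\end{rem}

The method also applies closer to the line than $1/\log T$. Under GRH, let $\Gamma_j(u)$ be the multiset of ordinates $\gamma\in(T,2T]$ of those zeros of $L_j$ which are multiple or lie within $u/\log T$ of another zero. For a fixed $\alpha>0$ and a weight $W\ge0$, consider the spacing hypothesis
\begin{equation}\label{spacing}
\sum_{\gamma\in\Gamma_j(u)}W(\gamma)\ll u^\alpha\log T\int_T^{2T}W(t)\,dt\qquad\Big(j\le J,\ \frac1{\log T}\le u\le1\Big).
\end{equation}

\begin{thm}\label{Offline}
Assume B1--B3 and GRH for the $L_j$. Let $H=T$ and put $\mathcal T=T\log T/\sqrt{\log\log T}$. Then $N_F(1/2+u/\log T)\asymp_u\mathcal T$ for every fixed $u>0$. Suppose also that the $b_j$ are real and the $L_j$ share a functional equation, so that the non-trivial zeros of $F$ are symmetric about the critical line.
\begin{enumerate}
\item[(i)] If \eqref{spacing} holds for $W=1$, then $\mathcal T\ll N_F(1/2)\ll\mathcal T\log\log\log T$.
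\item[(ii)] If \eqref{spacing} holds uniformly for all non-negative $W(t)=\sum_{m,n\le T^\alpha}c_{m,n}(m/n)^{it}$, then $N_F(1/2)\asymp\mathcal T$.
\end{enumerate}
\end{thm}

The conclusion of (ii) is the Bombieri--Hejhal conjecture. We stress that both forms of \eqref{spacing} are unproved, and are stronger than the qualitative spacing hypothesis of \cite{BH}.

\section{Strategy of the proof and key ingredients}\label{sec:strategy}

Put $\ell=\log T$ and $X=H^\kappa$, with a fixed $0<\kappa\le10^{-4}$. The letter $f$ denotes one of the functions $F$, $F_i$, $L_j$. We write it as $f=\sum b_jL_j$, where now some coefficients may vanish, and we set
\[
P_j(s)=\sum_{n\le X}\frac{\beta_j(n)}{n^s},\qquad f_X(s)=\sum_jb_je^{P_j(s)},\qquad S(s)=\sum_j|b_je^{P_j(s)}|.
\]
We show that $f$ is close to $f_X$ wherever \emph{$f$ itself} has few zeros to the right. Taking $f=F$ gives the lower bound in \eqref{twosided}, since locally $F$ has either the zeros of $F_X$ or many more. Taking $f=L_j$ gives the upper bound, and taking $f=F_i$ gives the converse.

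By Lemma \ref{Density} below, $f(s,\X)$ does not vanish identically, so $f$ is a non-zero Dirichlet series. The coefficients of $e^{P_j}$ agree with those of $L_j$ up to $X$, and both are dominated by those of $\zeta(s-\theta)^d$. We may therefore fix $\sigma_0\ge4$ so that, for $\re s\ge\sigma_0-1$, the first non-zero term of each of $f(s)$, $f_X(s)$, $f(s,\X)$ is at least twice the sum of the moduli of the others. For bounded $\re s\ge\sigma_0$ we then have
\begin{equation}\label{farright}
\frac f{f_X}(s)-1\ll X^{3-\re s},\qquad\frac{f'}f(s)-\frac{f_X'}{f_X}(s)\ll X^{3-\re s}.
\end{equation}

Let $y_1=4\sigma_0$, and let $A_0$ be a sufficiently large constant. A \emph{scale} is a number $y\in[A_0/\ell,y_1]$. To it we attach
\[
a=y\ell,\qquad V=\max(1,\log(1/y)),\qquad\eta=a^{-1/10},\qquad M=a^{1/400}.
\]
Given $y$ and $t$, we use the coordinate $z$ defined by $s=\hf+it+yz$. The \emph{base point} $s_1$ corresponds to $z=2$. Let
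\[
Q=\{1<\re z\le2,\ -\hf<\im z\le\hf\},\qquad\D=\{|z-2|\le4/3\},
\]
and let $Q_r$ be the closed square of side $1+2r$ concentric with $Q$. Note that $Q_{1/8}$ lies in the interior of $\D$.

For a tuple $\p=(p_1,\dots,p_J)$ of functions continuous on $\D$ and holomorphic inside, put $\|\p\|=\max_j\max_\D|p_j|$, $f_\p=\sum b_je^{p_j}$ and $S_\p=\sum|b_je^{p_j}|$. Let $\nu(\p)$ be the number of zeros of $f_\p$ in $Q$, and define
\begin{align*}
\omega(\p)&=\|\p-\p(2)\|,&g(\p)&=\min_{j\ne k}|\re(p_j(2)-p_k(2))|,\\
\mu(\p)&=\min_{\partial Q}\frac{|f_\p|}{S_\p},&\phi(\p)&=\max_{0\le i\le20}\frac{|f_\p^{(i)}(2)|}{S_\p(2)}.
\end{align*}
The two tuples of interest are
\[
\p_t(z)=\big(P_j(\hf+it+yz)\big)_j,\qquad\p_\X(z)=\big(\log L_j(\hf+yz,\X)\big)_j.
\]
For these and their subseries we also define a Hilbert seminorm $\Omega$ and a Hilbert norm by
\[
\Omega(\p)^2=C_0\sum_j\int_{\mathbb R}\frac{|p_j(\frac14+iu)-p_j(2)|^2+|p_j'(\frac14+iu)|^2}{1+u^2}\,du,\qquad\|\p\|_*^2=|\p(2)|^2+\Omega(\p)^2.
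\]
By Poisson's formula, $\p\ll\|\p\|_*$ on compact subsets of $\re z>1/4$, and we can fix $C_0$ so that $\omega\le\Omega$. We call $(y,t)$ \emph{tame} for $f$ if $\Omega(\p_t)\le M$ and $\phi(\p_t)>\eta$. We call it \emph{stable} if in addition $\mu(\p_t)>10\eta$. For $f=L_j$ the condition on $\phi$ is automatic.

We measure the local density of zeros by
\[
D_f(u,t)=\sum_{\substack{\beta>1/2+u\\T-\ell<\gamma\le T+H+\ell}}\frac{\beta-1/2}{|\rho-1/2-it|^2},
\]
where $\rho$ runs over the zeros of $f$. Each term has integral $\pi$ over $t\in\mathbb R$. By Lemma \ref{Landau} there are $N_f(\hf+u)+O(\ell^2)$ terms. Our first ingredient is deterministic.

\begin{pro}\label{Rigidity}
There are constants $c_1,c,C>0$ with the following property. Let $T\le t\le T+H$ and $a^{-1/4}\le\eps\le1/2$. Suppose that $(y,t)$ is tame for $f$ and that $D_f((1-\eps)y,t)\le c_1\eps^2\ell$. Then there is a number $\lambda\ne0$ such that
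\begin{equation}\label{close}
|\lambda f-f_X|\le e^{-c\eps a}S(s_1)\quad\text{on }Q_{\eps/8}.
\end{equation}
If $\eps=1/2$, then also
\begin{equation}\label{growth}
|\lambda f|\le e^{Ca}S(s_1)\quad\text{for }|z-2|\le10.
\end{equation}
\end{pro}

The second ingredient describes the zeros of $F_X$. They occur on a set of $t$ of density about $V^{-1/2}$. The errors must therefore contain this factor, even when $a$ is bounded. We write $\pr_T$ and $\E_T$ for probability and expectation when $t$ is uniform in $[T,T+H]$.

\begin{pro}\label{Statistics}
Let $f=F$, let $y$ be a scale and let $\Lambda\ge1$. With all functionals evaluated at $\p_t$, we have
\begin{enumerate}
\item[(a)] $\pr_T(\Omega>M)\ll a^{-4}$ and $\E_T|\p_t(2)|^8\ll V^4$;
\item[(b)] $\pr_T(g\le\Lambda)\ll\Lambda V^{-1/2}$ and $\pr_T(\Omega>M,\ g\le\Lambda)\ll\Lambda a^{-4}V^{-1/2}$;
\item[(c)] $\pr_T(\Omega\le M,\ \phi\le\eta)\ll a^{-2}V^{-1/2}$ and $\pr_T(\Omega\le M,\ \mu\le10\eta)\ll\eta MV^{-1/2}$;
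\item[(d)] $\E_T(\nu\mathbf 1_{\mathrm{stable}})=y\big(n_F(\hf+y)-n_F(\hf+2y)\big)+O(\eta M^2V^{-1/2})$;
\item[(e)] $y\big(n_F(\hf+y)-n_F(\hf+y+2a^{-1/8}y)\big)\ll\eta M^2V^{-1/2}$.
\end{enumerate}
\end{pro}

Note that $\eta M^2\le a^{-1/11}$.

Several of our tools are adapted from earlier work. The comparison with truncated Euler products goes back to Borchsenius and Jessen \cite{BJ}, and the use of a dominant $L_j$ to \cite{BH}. Proposition \ref{Rigidity} exploits the positivity of $\re\sum1/(s-\rho)$, as Selberg did in \cite{Se}. It is related to the principle, found in Tur\'an's method and in \cite{MP}, that short Dirichlet polynomials detect zeros with few neighbours. In Proposition \ref{Statistics} we truncate Taylor series over blocks of primes as in \cite{Ha,RS}, after a band-limited smoothing like that of \cite{DKN}. The Fourier analysis of the random model builds on \cite{Le,LL}.

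In Section \ref{sec:main} we deduce Theorems \ref{Main} and \ref{Offline} by a stopping time argument of Calder\'on--Zygmund type. Section \ref{sec:prelim} contains standard lemmas. The two propositions are proved in Sections \ref{sec:rigidity} and \ref{sec:statistics}. Section \ref{sec:random}, which relies only on Section \ref{sec:prelim}, treats the random model and proves Theorem \ref{Expansion}. The positive constants $c$ and $C$ may change from line to line.

\section{Proofs of Theorems \ref{Main} and \ref{Offline}}\label{sec:main}

\subsection{Tiles}
Given $\delta\in[A_0/\ell,1]$, we use the scales $y=2^k\delta<y_1$, $k\ge0$. Let $y_*$ be the largest of them, and let $\tau\in[0,y_*)$. For $t\in\tau+y(\mathbb Z+\hf)$, the \emph{tile} $(y,t)$ is the corresponding copy of $Q$ in the $s$-plane. Its \emph{interval} is $I=(t-y/2,t+y/2]$, and its \emph{shadow} is $\{\hf<\re s\le\hf+2y,\ \im s\in I\}$. Its \emph{parent} is the tile of scale $2y$ whose interval contains $I$.

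We keep the tiles of scale $y_*$ with $I\subset(T,T+H]$, together with their descendants. By Lemma \ref{Landau}, they contain all but $O(\ell)$ of the zeros counted by $N_f(\hf+\delta)$. For a function $\psi\ge0$, the sum of $\psi(t)$ over the tiles of scale $y$ has mean value over $\tau$ at most $(H/y)\E_T\psi$, and equal to this up to $O(\sup\psi/y)$. Estimates ``on average'' refer to this mean value.

\begin{lem}\label{Chain}
Suppose that a tile and all its ancestors satisfy the hypotheses of Proposition \ref{Rigidity} with $\eps=1/2$. Then \eqref{close} and \eqref{growth} hold for this tile with $\lambda=1$, after adjusting $c$ and $C$.
\end{lem}

\begin{proof}
By tameness and Cauchy's estimates, $|f_X|\gg\eta S(s_1)$ at some point of the disc $|z-2|\le1/32$. This disc lies in the squares $Q_{1/16}$ of both the tile and its parent. Applying \eqref{close} to both at that point shows that their numbers $\lambda$ have ratio $1+O(e^{-ca})$. At the top scale, \eqref{farright} similarly gives $\lambda=1+O(e^{-ca})$. Since $a$ doubles from a tile to its parent, we get $\lambda=1+O(e^{-ca})$ for the given tile. This suffices, because $|f_X|\le e^MS(s_1)$ on $\D$.
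\end{proof}

Once some tiles have been declared \emph{bad}, we call a tile \emph{clean} if neither it nor any ancestor is bad. A bad tile with no bad ancestor is \emph{maximal}. The maximal tiles have disjoint intervals, and their shadows cover all the tiles that are not clean.

\begin{lem}\label{Stopping}
Let $\mathcal Z$ be a multiset of zeros. Consider tiles with disjoint intervals, for each of which the zeros in $\mathcal Z$ contribute $\gg\ell$ to $D_f(y/2,t)$. Then the sum of $a$ over these tiles is $O(\#\mathcal Z)$.
\end{lem}

\begin{proof}
A term of $D_f(y/2,t)$ changes by a bounded factor as $t$ moves through $I$. Integrate over $I$ and sum over the tiles.
\end{proof}

\subsection{The lower bound}
Theorem \ref{Expansion} gives $n_F(\sigma)\ll G/\sqrt{\log G}$. Hence we may assume that $a_0:=\ell/G\ge A_0$. Take $\delta=G^{-1}(1-a_0^{-1/8})^{-1}$. At each scale put $\eps=a^{-1/8}$, so that $(1-\eps)y\ge1/G$.

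Call a tile \emph{matched} if it is stable for $F$ and $D_F(1/G,t)\le c_1a^{-1/4}\ell$. On the boundary of such a tile $|F_X|\ge10\eta e^{-M}S(s_1)$. By \eqref{close} and Rouch\'e's theorem, it contains exactly $\nu(\p_t)$ zeros of $F$. On stable tiles $\nu(\p_t)\ll M$, by Lemma \ref{Elementary}.

The condition on $D_F$ fails on a set of $t$ of measure $\ll a^{1/4}(N_F(\sigma)+\ell^2)/\ell$. So, on average, the sum of $\nu$ over the stable unmatched tiles of scale $y$ is $\ll Ma^{-3/4}(N_F(\sigma)+\ell^2)$. Sum Proposition \ref{Statistics}(d) over the scales, and use (e) with $y=1/G$. For a suitable $\tau$, the number $N'$ of zeros of $F$ in matched tiles then satisfies
\begin{equation}\label{matched}
N_F(\sigma)\ge N'\ge Hn_F(\sigma)-O\big(\Err+a_0^{-1/2}N_F(\sigma)\big).
\end{equation}
If $N_F(\sigma)\le Hn_F(\sigma)$, the error is $O(\Err)$. This proves the first inequality of \eqref{twosided}.

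\subsection{The upper bound}
Here we allow any $G\ge3$, and take $\delta=\max(1/G,A_0/\ell)$. A tile is bad if it is of one of the following types:
\begin{enumerate}
\item[(I)] $D_{L_j}(y/2,t)>c_1\ell/4$ for some $j$;
\item[(II)] it is not tame for $F$;
\item[(III)] $y=\delta>1/G$, in which case $a=A_0$.
\end{enumerate}
On a clean tile Lemma \ref{Chain} applies to every $L_j$. Thus $|F-F_X|\le e^{-ca}S(s_1)$ on $Q_{1/16}$. If the tile is stable, it contains exactly $\nu(\p_t)$ zeros of $F$. In any case it contains $O(M)$ zeros, by Lemma \ref{MinMod}, since $|F|\gg\eta S(s_1)$ somewhere in $|z-2|\le1/32$. By Proposition \ref{Statistics}(c) and (d), the number of zeros in clean tiles is on average at most
\begin{equation}\label{clean}
Hn_F(\hf+\delta)+O(\Err_\delta),\qquad\text{where }\Err_\delta=\frac{H(\delta\ell)^{-1/11}}{\delta\sqrt{\log(1/\delta)}}.
\end{equation}

\begin{lem}\label{Shadow}
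The shadow of a maximal tile contains $O(a)$ zeros of $F$. Moreover, there is a constant $C_1\ge1$ with the following property. If $y<y_*$, $k\ge1$ and $g(\p_t)>C_1a^2k$, then for some $j$ the zeros of $F$ in $|z-2|\le5$ can be mapped injectively to zeros of $L_j$ (with multiplicities), each moving by at most $e^{-k}/(5\ell)$ in the $s$-plane.
\end{lem}

\begin{proof}
At the top scale use Lemma \ref{Landau}. Otherwise the parent is clean, and $s_1$ lies on its boundary. Lemma \ref{Chain}, applied to the parent, gives
\[
|L_j(s_1)|\ge\hf|e^{P_j(s_1)}|,\qquad|L_j|\le e^{Ca}|e^{P_j(s_1)}|\quad\text{for }|z-2|\le10.
\]
Also $|F|\ge e^{-Ca}S(s_1)$ at a point near the base point of the parent. The first claim now follows from Lemma \ref{MinMod}.

Choose $j$ with $\re P_j(s_1)$ largest, and apply Lemma \ref{MinMod} to $L_j$ with $\mathcal K=\{|z-2|\le6\}$. Around each of the resulting $n\ll a$ points, draw a disc of radius $e^{-k}/(10(n+1)\ell)$ in the $s$-plane. In $\mathcal K$, outside these discs, $\log|L_j|\ge\re P_j(s_1)-Ca^2k$. Hence $|b_jL_j|>\sum_{i\ne j}|b_iL_i|$ there, if $C_1$ is large. Apply Rouch\'e's theorem to each component of the union of the discs that meets $|z-2|\le5$.
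\end{proof}

By Lemmas \ref{Stopping} and \ref{Shadow}, the shadows of the maximal tiles of type (I) contain $\ll\sum_jN_{L_j}(\hf+\frac1{2G})+\ell^2$ zeros. Those of type (II) and scale $y_*$ contain $O(H/\ell)$ zeros on average, by Proposition \ref{Statistics}(a) and (c). By (b) and (c), for any $k\ge1$, those of types (II) and (III) with scale $y$ and $g\le C_1a^2k$ contain on average
\begin{equation}\label{smallgap}
\ll a\cdot\frac Hy\cdot\frac{a^2k}{a^4\sqrt V}=\frac{H\ell k}{a^2\sqrt V}
\end{equation}
zeros. The sum of \eqref{smallgap} over the scales is $O(k\Err_\delta)$.

Take $k=1+\log^+(G/\ell)$. In the remaining shadows, Lemma \ref{Shadow} sends the zeros of $F$ with $\beta>\hf+1/G$ to zeros of the $L_j$ with $\beta>\hf+\frac1{2G}$. Each of these is used at most twice, because the intervals are disjoint and longer than $1/\ell$. Together with \eqref{clean}, this gives
\begin{equation}\label{upper}
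N_F\Big(\frac12+\frac1G\Big)\le Hn_F(\hf+\delta)+O\bigg(\Big(1+\log^+\frac G\ell\Big)\Err_\delta+\sum_jN_{L_j}\Big(\frac12+\frac1{2G}\Big)\bigg)
\end{equation}
for all $G\ge3$. For $G\le\ell$ we obtain the second inequality of \eqref{twosided}.

\subsection{The converse}
Now $a_0=\ell/G\ge\log\ell$. For each $i$, take a tiling for which \eqref{matched} holds for $F_i$. Let $\mathcal Z_i$ consist of the zeros occurring in $D_{F_i}(1/G,t)$ that are not in matched tiles. Then
\[
\#\mathcal Z_i\ll|N_{F_i}(\sigma)-Hn_{F_i}(\sigma)|+\Err.
\]
A matched tile contains $O(M)$ zeros. So, for every $t$, the zeros outside $\mathcal Z_i$ contribute $\ll\sum_yM/y\ll\ell a_0^{-1/2}=o(\ell)$ to $D_{F_i}(1/G,t)$.

Take a new tiling with $\delta=2/G$. A tile is bad of the first kind if $D_{F_i}(y/2,t)>c_1\ell/4$ for some $i$. It is bad of the second kind if it is not tame for some $F_i$, or if $|\p_t(2)|>a^{3/4}$. Since $V\le a$, the second kind has probability $O(a^{-2})$, by Proposition \ref{Statistics}(a) and (c).

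On a clean tile, apply Lemma \ref{Chain} to every $F_i$, and express $L_j$ as a combination of the $F_i$. We get $|L_j-e^{P_j}|\le e^{-ca}$ on $Q_{1/16}$, and $|L_j|\le e^{Ca}$ for $|z-2|\le10$. But $|e^{P_j}|\ge\exp(-a^{3/4}-M)$ on $\D$. Hence $L_j$ has no zero in the tile and, by Lemma \ref{MinMod}, has $O(a)$ zeros in its shadow. It follows that $L_j$ has $O(a)$ zeros in the shadow of every maximal tile (at the top scale, by Lemma \ref{Landau}). Using Lemma \ref{Stopping} for the first kind and averaging for the second, we obtain
\[
N_{L_j}\Big(\frac12+\frac2G\Big)\ll\sum_i\#\mathcal Z_i+\frac{H\ell}{a_0^2}+\ell.
\]
As $a_0\ge\log G$, we have $H\ell/a_0^2=HG/a_0\le\Err$. This proves \eqref{converse}, and completes the proof of Theorem \ref{Main}.\qed

\subsection{Proof of Theorem \ref{Offline}}
All the lower bounds follow from Theorems \ref{Main} and \ref{Expansion}, with $\ell/G$ a large constant. The upper bound for fixed $u$ follows from \eqref{upper}.

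For (i) and (ii), use the tiles from the proof of \eqref{upper} with $G=\ell$. None is of type (I), and all those of scale $\delta$ are bad. So, up to $O(\ell)$ exceptions, every zero counted by $N_F(1/2)$ is in a clean tile or in the shadow of a maximal tile. Clean tiles and shadows of scale $y_*$ contribute $O(\mathcal T)$ on average.

Let $\rho$ be a zero in another shadow, with $g>C_1a^2k$. Lemma \ref{Shadow} applies to both $\rho$ and $1-\bar\rho$. Their images are on the critical line, and their ordinates differ by less than $e^{-k}/\ell$. Apart from $O(\ell)$ zeros in all, near the endpoints, the image of $\rho$ therefore has its ordinate in $\Gamma_j(e^{-k})$. By \eqref{smallgap} we deduce
\[
N_F(1/2)\ll k\mathcal T+\sum_j\#\Gamma_j(e^{-k})\qquad(k\ge1).
\]
The choice $k=\alpha^{-1}\log\log\ell$ proves (i).

For (ii), take $\kappa\le\alpha/2$. Let $k\le\log\ell$ be a power of $2$, and consider the shadows of scale $y$ with $C_1a^2k<g\le2C_1a^2k$. The parents are tame, so an image ordinate $\gamma$ satisfies $g(\p_\gamma)\ll a^2k$ at scale $2y$. We apply \eqref{spacing} to the weight $W$ of Lemma \ref{Weighted} at that scale, with $\Lambda=a^2k$. Together with \eqref{smallgap}, this bounds the average number of zeros in these shadows by
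\[
\ll\frac{T\ell a^2k}{\sqrt V}\min(a^{-4},e^{-\alpha k})\le\frac{T\ell}{a\sqrt V}\,ke^{-\alpha k/4}.
\]
The sum over $k$ and $y$ is $O(\mathcal T)$. Shadows with $g\le C_1a^2$ contribute $O(\mathcal T)$ by \eqref{smallgap}. Those with $g>C_1a^2\log\ell$ contribute $\ll\sum_j\#\Gamma_j(1/\ell)\ll T\ell^{1-\alpha}$.\qed

\section{Preliminary results}\label{sec:prelim}

The first lemma is Landau's \cite[\S3.9, Lemma $\alpha$]{Ti} together with Jensen's formula. It applies because of B2 and the bound $|f(\sigma_0+it)|\gg1$.

\begin{lem}\label{Landau}
Fix $R>0$ and let $t\asymp T$. Then $f$ has $O(\ell)$ zeros $\rho$ with $|\rho-\sigma_0-it|\le2R$. If $f(s)=e^{u(s)}\prod(s-\rho)$, the product being over these zeros, then $u'(s)\ll\ell$ for $|s-\sigma_0-it|\le R$.
\end{lem}

\begin{lem}\label{MinMod}
Fix a convex domain $\mathcal U\ne\mathbb C$ and a compact set $\mathcal K\subset\mathcal U$. Let $\Theta$ be holomorphic on $\mathcal U$, with $|\Theta|\le1$ and $\max_{\mathcal K}|\Theta|\ge e^{-A}$, where $A\ge1$. Then there are $O(A)$ points $z_i$, which include the zeros of $\Theta$ in $\mathcal K$ with multiplicity, such that
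\[
\log|\Theta(z)|\ge-CA-\sum_i\log^+\frac1{|z-z_i|}\qquad(z\in\mathcal K).
\]
\end{lem}

\begin{proof}
Map $\mathcal U$ conformally onto the unit disc, and choose $r<1$ so that the image of $\mathcal K$ lies in $|z|<r$. By Jensen's formula there are $O(A)$ zeros in $|z|\le r$. Divide $\Theta$ by their Blaschke product, and apply Harnack's inequality to minus the logarithm of the modulus of the quotient.
\end{proof}

\begin{lem}\label{Elementary}
Let $f=F$. The following hold for every tuple $\p$.
\begin{enumerate}
\item[(i)] $\nu\ll1+\omega+\log^+(1/\max(\phi,\mu))$.
\item[(ii)] If $g>C$ then $\phi>1/2$. If $g>2\omega+C$ then $\nu=0$ and $\mu>1/2$.
\item[(iii)] The function $|f_\p|/S_\p$ has Lipschitz constant $O(\omega)$ on $Q_{1/8}$.
\item[(iv)] Let $\|\q-\p\|\le\eta$. Then $|\omega(\q)-\omega(\p)|\le2\eta$, $|\mu(\q)-\mu(\p)|\le3\eta$ and $\phi(\q)\ll\phi(\p)+\eta(1+\omega(\p))^{20}$. If $\mu(\p)>3\eta$, then $\nu(\q)=\nu(\p)$.
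\end{enumerate}
\end{lem}

\begin{proof}
For (i), use Lemma \ref{MinMod} and Cauchy's estimates. In (ii), one term of $f_\p$ dominates the others. For (iii), note that $p_j'\ll\omega$ on $Q_{1/8}$. In (iv), each $e^{p_j}/S_\p$ changes by a factor within $3\eta$ of $1$, and $|f_\q-f_\p|\le2\eta S_\p$. Now apply Rouch\'e's theorem, and Cauchy's estimates on $|z-2|=1/(1+\omega(\p))$.
\end{proof}

Put $\e_n(z)=(\beta_j(n)n^{-1/2-yz})_j$. Then $\p_t=\sum_{n\le X}n^{-it}\e_n$ and $\p_\X=\sum_n\X(n)\e_n$.

\begin{lem}\label{Moments}
Let $y>0$ be bounded. Let $u\ge1/3$ run over some terms of a geometric progression of ratio $2$. Let $Z$ be the sum of $\X(n)\e_n$ over any set of powers of primes $p$ with $\log p\in\bigcup_u(u,2u]$. Then, for all integers $k\ge1$,
\[
\E\|Z\|_*^{2k}\le\Big(Ck\sum_ue^{-yu/4}\Big)^k,\qquad\E\,\Omega(Z)^{2k}\le\Big(Ck\sum_u\min(yu,e^{-yu/4})\Big)^k.
\]
In particular, these moments are always $O_k(V^k)$ and $O_k(1)$ respectively.
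\end{lem}

\begin{proof}
Let $v(n)=\sum_j|\beta_j(n)|^2/n$. From the definitions, $\|\e_n\|_*^2\ll v(n)n^{-y/4}$ and $\Omega(\e_n)^2\ll v(n)y\log n$. For the latter we use $\int\min(1,u^2x^2)(1+u^2)^{-1}du\ll x$. Next,
\[
\sum_{u<\log p\le2u}\ \sum_{m\ge1}m^3v(p^m)\ll1,
\]
by B3 for bounded $m$ and by B1 for large $m$. For the seminorm in question, let $r_p$ be the sum over $m$ of the seminorms of the $\e_{p^m}$. By Cauchy--Schwarz, $\sum_pr_p^2$ is at most a constant times the relevant sum over $u$. The contributions of the primes to $Z$ are independent, centred and bounded by $r_p$. Symmetrization and the Khintchine--Kahane inequality now bound the $2k$-th moment by $(Ck\sum r_p^2)^k$.
\end{proof}

Let $x$ be a completely multiplicative function of modulus one. A \emph{polynomial of length $Y$} is an expression $W=\sum_{m,n\le Y}c_{m,n}x(m)\overline{x(n)}$. Under $\E_T$ we take $x(n)=n^{-it}$, and under $\E$ we take $x=\X$.

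\begin{lem}\label{MeanValue}
If $W$ has length $H^{1/4}$, then $\E_TW=\E W+O(H^{-1/4}\E|W|)$.
\end{lem}

\begin{proof}
Group the terms according to $m/n$. There are at most $H^{1/2}$ groups, each with a coefficient of modulus at most $\E|W|$. If $m\ne n$, then $\E_T(n/m)^{it}\ll H^{-3/4}$.
\end{proof}

\section{Approximating a function with few zeros: proof of Proposition \ref{Rigidity}}\label{sec:rigidity}

Put $\sigma'=\hf+(1-\eps)y$ and $\sigma''=\hf+(1-\eps/2)y$. Write $f=e^u\prod(s-\rho)$ as in Lemma \ref{Landau}, with $R=200y_1$. Let $\tilde\rho=2\sigma'-\bar\rho$ if $\beta>\sigma'$, and $\tilde\rho=\rho$ otherwise. Define
\[
B(s)=\prod_\rho\frac{s-\rho}{s-\tilde\rho},\qquad h(s)=\frac{f'}f(s)-\frac{B'}B(s)+C_2\ell=\sum_\rho\frac1{s-\tilde\rho}+u'(s)+C_2\ell.
\]
For $\re s>\sigma'$ we have $|B|\le1$. By Cauchy's estimate, $|B'|\le2/(\eps y)\le\ell$ for $\re s\ge\sigma''$. If $C_2$ is large, then $h$ is holomorphic and
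\begin{equation}\label{positive}
\re h(s)\ge\ell\qquad(\re s>\sigma',\ |s-\sigma_0-it|\le R).
\end{equation}

Write $\p_t=(p_j)$. Let $U$ be the outer function on $\re z>1/4$ with boundary modulus $S\cdot(1+\max_j|p_j'|)$. Since $f_X$ and $f_X'$ are bounded in this half-plane, we have $|f_X|\le|U|$ and $|f_X'|\le|U|/y\le\ell|U|$ throughout it. Poisson's formula and the bound $\Omega\le M$ give
\begin{equation}\label{outer}
\log|U|=\log S(s_1)+O(M)\quad\text{on }\D.
\end{equation}
Set
\[
\Theta=\frac{Bf_X}U,\qquad W=\frac{B(f_X'+C_2\ell f_X)-B'f_X}U,\qquad\Delta=\frac{f'}f-\frac{f_X'}{f_X}.
\]
Then $\Theta h-W=\Theta\Delta$. The proof rests on the two expressions for the function
\begin{equation}\label{Phi}
\Phi=\Theta-\frac Wh=\frac{\Theta\Delta}h.
\end{equation}

\smallskip\noindent\textbf{Step 1: $\Phi$ is small.}
Consider the half-disc $\re s\ge\sigma''$, $|s-\sigma''-it|\le100y_1$, and put $x=\re s-\sigma''$. On it $|\Theta|\le1$ and $W\ll\ell$. By \eqref{positive} and the first expression in \eqref{Phi}, $\Phi$ is holomorphic and $O(1)$ there. By the second expression and \eqref{farright}, $\Phi\ll X^{3-\re s}$ when $\re s\ge\sigma_0$.

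Thus the subharmonic function $\log|\Phi|+x\log X$ is at most $C$ on the diameter, and at most $C+\sigma_0\log X$ on the arc. Seen from a point of $Q_{\eps/4}$, the arc has harmonic measure at most $2x/(100y_1)$. Since $x\ge\eps y/4$ at such a point, we obtain
\begin{equation}\label{Phismall}
\Phi\ll X^{-x/2}\le X^{-\eps y/8}\quad\text{on }Q_{\eps/4}.
\end{equation}

\smallskip\noindent\textbf{Step 2: a contour on which $\Theta$ is not small.}
We average over $r\in[\eps/8,\eps/4]$. For any point $z_0$, the mean of $\log^+(1/\operatorname{dist}(z_0,\partial Q_r))$ is $O(1/\eps)$. By tameness and \eqref{outer}, $\max_\D|f_X/U|\ge e^{-CM}$. So Lemma \ref{MinMod} shows that $\max_{\partial Q_r}\log|U/f_X|$ has mean $O(M/\eps)$.

A zero with $\beta>\sigma'$ contributes
\[
\frac12\log\Big(1+\frac{4(\re s-\sigma')(\beta-\sigma')}{|s-\rho|^2}\Big)
\]
to $\log|1/B(s)|$. Put $d_\rho=y(\beta-\hf)/|\rho-\hf-it|^2$. If $|\rho-s_1|\ge3y$, the contribution is $O(d_\rho)$ on $Q_{\eps/4}$. Otherwise $d_\rho\gg1$, and the maximum of the contribution on $\partial Q_r$ has mean $O(1/\eps)$. By hypothesis $\sum d_\rho\le c_1\eps^2a$.

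Hence, for some $r$, we have $\log|1/\Theta|\ll M/\eps+c_1\eps a$ on $\partial Q_r$. Recall that $y\log X\ge\kappa\vartheta a$ and $\eps\ge a^{-1/4}$. If $c_1$ is small and $A_0$ is large, it follows that
\begin{equation}\label{Thetalarge}
|\Theta|\ge X^{-\eps y/100}\quad\text{on }\partial Q_r.
\end{equation}

\smallskip\noindent\textbf{Step 3: proof of \eqref{close}.}
On $\partial Q_r$, \eqref{Phismall} and \eqref{Thetalarge} give $|\Phi|\le|\Theta|/2$. So $|W/h|\ge|\Theta|/2$, whence $h\ll\ell/|\Theta|$ and
\[
\Delta=\Phi h/\Theta\ll\ell X^{-\eps y/10}.
\]
Neither $f$ nor $f_X$ vanishes on this contour. Let $\lambda$ be the value of $f_X/f$ at one of its points. Integrating $\Delta$ gives $\lambda f/f_X=1+O(aX^{-\eps y/10})$ on $\partial Q_r$. Since $|f_X|\le e^MS(s_1)$ there, \eqref{close} follows from the maximum principle.

\smallskip\noindent\textbf{Step 4: proof of \eqref{growth}.}
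Let $\eps=1/2$, and put $\tilde f=\lambda f/B=\lambda e^u\prod(s-\tilde\rho)$. By Step 3, \eqref{outer} and \eqref{Thetalarge}, the harmonic function $\log|\tilde f|$ equals $\log S(s_1)+O(a)$ on $\partial Q_r$. The same then holds inside, and so $h=\tilde f'/\tilde f+C_2\ell\ll\ell$ at the centre of $Q$.

By \eqref{positive}, $h$ has positive real part on $\{\re z>\hf,\ |z|<100\}$. The Schwarz--Pick lemma therefore gives $h\ll\ell$ on the rectangle $1\le\re z\le50$, $|\im z|\le10$. On this rectangle $|\tilde f|\le e^{Ca}S(s_1)$.

Finally let $|z-2|\le10$, and put $\hat s=s+30y$, a point of the rectangle. For every zero,
\[
|\re(s-\rho)|\le|\re s-\sigma'|+|\beta-\sigma'|\le\re(\hat s-\tilde\rho),
\]
so $|s-\rho|\le|\hat s-\tilde\rho|$. Also $u(s)-u(\hat s)\ll a$. Hence $|\lambda f(s)|\le e^{Ca}|\tilde f(\hat s)|$, which proves \eqref{growth}.\qed

\section{Comparison with the random model: proof of Proposition \ref{Statistics}}\label{sec:statistics}

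In this section $\p$ stands for either $\p_t$ or $\p_\X$. Put $u_0=\sqrt a/y$ and $m_1=\lceil(\log a)^2\rceil$. We split the terms $x(p^m)\e_{p^m}$ of $\p$ as
\[
\p=Z_0+Z+Z',\qquad Z=\sum_{k\ge1}Z_k.
\]
Here $Z_0$ contains the terms with $\log p>u_0$, and $Z_k$ those with $2^{-k}u_0<\log p\le2^{1-k}u_0$ and $m\le m_1$. Only finitely many $Z_k$ are non-empty. By B1, $\|Z'\|_*\le1/a$. As $e^{u_0m_1}\le X$, the sum $Z$ is the same function of $x$ in both cases.

Fix a Schwartz probability density $\chi$ on $\mathbb R$ whose Fourier transform has compact support. By Fourier inversion,
\begin{equation}\label{kernel}
\int(1+u^2)|\chi^{(n)}(u)|\,du\le C^{n+1}\qquad(n\ge0).
\end{equation}
Let $w_0$ be the convolution of $\chi$ with $(1+u^2)^{-1}$. For $\Lambda\ge1$ put
\[
w(\q)=\sum_{j<k}w_0\Big(\frac{\re(q_j(2)-q_k(2))}\Lambda\Big)\asymp\frac1{1+g(\q)^2/\Lambda^2}.
\]
This weight satisfies
\begin{equation}\label{temperate}
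w(\q+\q')\ll(1+|\q'(2)|^2)\,w(\q).
\end{equation}
By \eqref{temperate}, independence and Lemma \ref{Moments}, removing one $Z_k$ from the argument of $w$ increases $\E w$ by at most a constant factor. So Lemma \ref{SmallBall} gives, for $k\ge1$,
\begin{equation}\label{Ew}
\E w(Z-Z_k)\ll\E w(Z)\ll\E w(\p_\X)\ll\Lambda V^{-1/2}.
\end{equation}

Put $R=a^{1/7}$ and $N=\lceil a^{1/3}\rceil$. Regard the complex span of the $\e_n$, $n\le X$, as a real space with norm $\|\cdot\|_*$. A smooth real function $\Psi$ on it is \emph{admissible} if its $n$-th derivative at $\q$ has norm at most $R^nw(\q)$, for all $\q$ and all $n\ge0$. By \eqref{kernel}, $w$ is admissible.

\begin{lem}\label{Sandwich}
If $\Psi$ is admissible, there are real polynomials $\Pi$ and $E$ in $Z_1,Z_2,\dots$, of length $X$, such that
\[
|\Psi(Z)-\Pi|\le E\quad\text{for all }x,\qquad\E E\le e^{-N}\E w(Z).
\]
The same holds if one block $Z_k$ is omitted throughout.
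\end{lem}

\begin{proof}
Write $Z_{>k}=\sum_{i>k}Z_i$. Let $T_k=\sum_{n<2kN}\partial_{Z_k}^n/n!$, where $\partial_{Z_k}$ is the derivative in the direction $Z_k$. Put $\Pi_k\Psi=(\prod_{i\ge k}T_i\Psi)(0)$. With $\varrho_k=R\|Z_k\|_*$, define
\[
\tau_k=2(1+\varrho_k^2)\sum_{i<kN}\frac{\varrho_k^{2i}}{(2i)!},\qquad r_k=C(1+\|Z_k\|_*^2)\frac{\varrho_k^{2kN}}{(2kN)!}.
\]
These are polynomials in $Z_k$. Since $\tau_k\ge\sum_{n<2kN}\varrho_k^n/n!$, the function $T_k\Psi/\tau_k$ is admissible for each fixed value of $Z_k$. Taylor's theorem and \eqref{temperate} give
\[
|\Psi(Z_k+Z_{>k})-(T_k\Psi)(Z_{>k})|\le r_kw(Z_{>k}).
\]
Put $E_k=0$ beyond the last block, and
\[
E_k=\tau_kE_{k+1}+r_k(\Pi_{k+1}w+E_{k+1}).
\]
By downward induction, $|\Psi(Z_k+Z_{>k})-\Pi_k\Psi|\le E_k$ for every admissible $\Psi$: apply the inductive hypothesis to $T_k\Psi/\tau_k$ and to $w$. We take $\Pi=\Pi_1\Psi$ and $E=E_1$.

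Lemma \ref{Moments} gives $\E\tau_k\le e^{CR^2}\le e^N-1$ and $\E r_k\le(CR^2/N)^{kN}\le e^{-4kN}$. Also $\Pi_{k+1}w\le w(Z_{>k})+E_{k+1}$ and $\E w(Z_{>k})\le C^k\E w(Z)$. By independence,
\[
\E E_k\le e^N\E E_{k+1}+e^{-4kN}C^k\E w(Z).
\]
Iterating gives $\E E_1\le e^{-N}\E w(Z)$.

Both polynomials have degree at most $2kN+2$ in $Z_k$. So the logarithm of their length is $\ll Nm_1u_0\ll\ell a^{-1/6}(\log a)^2$, which is less than $\log X$ if $A_0$ is large.
\end{proof}

\begin{lem}\label{Weighted}
There is a polynomial $W$ of length $X^2$ with $w(\p_t)\le W$ and $\E_TW\ll\Lambda V^{-1/2}$. Moreover, under both $\E_T$ and $\E$, the functions $\|Z_0\|_*^2w(Z)$ and $\Omega(\p)^{1600}w(\p)$ have means $O(e^{-\sqrt a/4}\Lambda V^{-1/2})$ and $O(\Lambda V^{-1/2})$ respectively.
\end{lem}

\begin{proof}
Apply Lemma \ref{Sandwich} to $\Psi=w$. The polynomial $\Pi+E$ majorizes $w(Z)$, and its expectation is $O(\Lambda V^{-1/2})$ by \eqref{Ew}. Take $W=C(1+\|Z_0\|_*^2)(\Pi+E)$. The first two bounds follow from Lemmas \ref{MeanValue} and \ref{Moments} and independence.

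For $k\ge1$ we use instead
\[
w(\p)\ll(1+\|Z_0\|_*^2)(1+\|Z_k\|_*^2)\,w(Z-Z_k),
\]
and majorize the last factor by Lemma \ref{Sandwich}. All the polynomials involved have length at most $X^{2000}\le H^{1/4}$. In the same way we find that $\Omega(Z_k)^{1600}w(\p)$ has mean
\[
\ll\min\big(2^{-k}\sqrt a,\ \exp(-2^{-k}\sqrt a/4)\big)^{800}\Lambda V^{-1/2}.
\]
This also holds for $k=0$. Minkowski's inequality in $L^{1600}$, with the weight $w(\p)$, finishes the proof.
\end{proof}

For a set $\A$ of tuples, let $\A^u$ be its open $u$-neighbourhood in the norm $\|\cdot\|$.

\begin{lem}\label{Compare}
If $\A$ is a Borel subset of $\{g\le a\}$, then
\[
\pr_T(\p_t\in\A)\le\pr(\p_\X\in\A^\eta)+O(a^{-10}V^{-1/2}).
\]
The same holds with the two probability spaces interchanged.
\end{lem}

\begin{proof}
Take $\Lambda=a$, so that $w\gg1$ on $\A^\eta$. Let $\pi$ be truncation of the Taylor series at $z=2$, at a degree $D$ so large that $\|\pi Z-Z\|\le\eta/10$ for all $x$. All our estimates are uniform in $D$.

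Let $\zeta$ be an auxiliary random tuple of polynomials of degree $D$. In each component, the real and imaginary parts of the coefficient of $(z-2)^i$ are $a^{-1/8}(2/3)^i$ times independent variables of density $\chi$. Every fixed moment of $a^{1/8}\|\zeta\|$ is bounded. Put
\[
\Psi(\q)=\pr_\zeta\big(\pi\q+\zeta\in\A^{\eta/2}\big).
\]
By \eqref{temperate}, the indicator of this event is $\ll w(\q)(1+|\zeta(2)|^2)$. The $i$-th Taylor coefficient of a tuple $\q'$ is $\ll(3/5)^i\|\q'\|_*$. Differentiating the density of $\zeta$ and using \eqref{kernel}, we see that the $n$-th derivative of $\Psi$ at $\q$ has norm at most
\[
C\Big(Ca^{1/8}\sum_{i\ge0}(9/10)^i\Big)^nw(\q).
\]
So a constant multiple of $\Psi$ is admissible. Lemmas \ref{Sandwich} and \ref{MeanValue}, with \eqref{Ew}, give
\[
\E_T\Psi(Z)-\E\Psi(Z)\ll(e^{-N}+H^{-1/4})\,aV^{-1/2}.
\]
Separating the event $\|\zeta\|>\eta/5$, we also have
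\[
\mathbf 1(Z\in\A^{\eta/5})-Ca^{-20}w(Z)\le\Psi(Z)\le\mathbf 1(Z\in\A^{4\eta/5})+Ca^{-20}w(Z).
\]
Hence $\pr_T(Z\in\A^{\eta/5})\le\pr(Z\in\A^{4\eta/5})+O(a^{-10}V^{-1/2})$, and vice versa.

It remains to pass between $Z$ and $\p$. Suppose that $\|\p-Z\|>\eta/5$ and that one of $\p$, $Z$ lies in $\A^\eta$. Then $\eta^{-2}\|Z_0\|_*^2w(Z)\gg1$, by \eqref{temperate}. By Lemma \ref{Weighted}, this has probability $O(a^{-10}V^{-1/2})$ in both spaces.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Statistics}]
Note that $M^{1600}=a^4$. Part (a) follows from Lemmas \ref{Moments} and \ref{MeanValue}, and part (b) from Lemma \ref{Weighted}. The sets to which we now apply Lemma \ref{Compare} lie in $\{g\le a\}$, by Lemma \ref{Elementary}(ii). Their neighbourhoods are described by Lemma \ref{Elementary}(iv).

On the $\eta$-neighbourhood of $\{\omega\le M,\ \phi\le\eta\}$ we have $\phi\ll\eta M^{20}=a^{-1/20}$. So the first bound in (c) follows from Lemmas \ref{Compare} and \ref{SmallBall}. The second follows in the same way from the estimate
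\begin{equation}\label{boundary}
\pr\big(\omega(\p_\X)\le M+1,\ \mu(\p_\X)\le13\eta\big)\ll\eta MV^{-1/2}.
\end{equation}
On this event, Lemma \ref{Elementary}(iii) gives $|f_\p|\le C\eta S_\p$ on a disc of radius $\eta/M$ centred on $\partial Q$. By Lemma \ref{SmallBall}, the points within $\eta/M$ of $\partial Q$ at which this inequality holds have expected area $\ll(\eta/M)\eta^2V^{-1/2}$. Dividing by $(\eta/M)^2$ proves \eqref{boundary}.

We next show that, for $\p_\X$,
\begin{equation}\label{irregular}
\E\big(\nu\,\mathbf 1(\omega>M-1\text{ or }\mu\le13\eta)\big)\ll\eta M^2V^{-1/2}.
\end{equation}
By Lemma \ref{Elementary},
\[
\nu\ll(M+\omega)\mathbf 1(g\le2\omega+C)+\log(1/\phi)\mathbf 1(\phi<e^{-M}).
\]
The last term has mean $O(e^{-M}V^{-1/2})$, by Lemma \ref{SmallBall}. In the first term, the range $u<\omega\le2u$ with $u\ge M-1$ contributes $O(u^{-1598}V^{-1/2})$, by Lemma \ref{Weighted} with $\Lambda=u$. The range $\omega\le M-1$ is covered by \eqref{boundary}. This proves \eqref{irregular}.

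Apply Lemma \ref{Compare} to the sets $\{\omega\le M,\ \mu>10\eta,\ \nu=n\}$, and in the reverse direction to the sets $\{\omega\le M-1,\ \mu>13\eta,\ \nu=n\}$, for $n\ge1$. They are empty unless $n\ll M$. Multiplying by $n$, summing, and using \eqref{irregular}, we get
\[
\E_T\big(\nu\,\mathbf 1(\omega\le M,\ \mu>10\eta)\big)=\E\nu(\p_\X)+O(\eta M^2V^{-1/2}).
\]
By (b) with $\Lambda=a$ and by (c), imposing tameness changes the left side by $O(Ma^{-2}V^{-1/2})$. The law of $F(s,\X)$ is invariant under vertical translations, so $\E\nu(\p_\X)=y(n_F(\hf+y)-n_F(\hf+2y))$. This proves (d).

The left side of (e) is the expected number of zeros of $f_{\p_\X}$ in $Q$ within $2a^{-1/8}$ of its left edge. If there is such a zero and $\omega\le M$, then $\mu\le CMa^{-1/8}\le13\eta$. So (e) follows from \eqref{irregular}.
\end{proof}

\section{Analysis of the random model: proof of Theorem \ref{Expansion}}\label{sec:random}

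In this section $y>0$ is bounded but otherwise arbitrary, and $V=\max(1,\log(1/y))$.

\subsection{The joint density of the values and derivatives}

\begin{lem}\label{Density}
Let $s=\hf+y$. The random vector in $\mathbb C^{21J}$ with coordinates
\[
V^{-1/2}\log L_j(s,\X),\qquad y^i(\log L_j)^{(i)}(s,\X)\qquad(j\le J,\ 1\le i\le20)
\]
has a density, which is bounded in the Schwartz space uniformly in $y$.
\end{lem}

\begin{proof}
By Lemma \ref{Moments}, each moment of the vector is bounded. Hence so is each derivative of its characteristic function $\varphi(\mathbf z)$. It suffices to prove that $\varphi(\mathbf z)\ll_A|\mathbf z|^{-A}$ for every $A$ and all large $|\mathbf z|$. Indeed, the derivatives then decay rapidly too, by repeated use of the inequality $|\psi'|\ll h^{-1}\sup|\psi|+h\sup|\psi''|$ on segments of length $h$.

We have $\varphi(\mathbf z)=\E\exp(i\re\sum c(n)\X(n))$, where
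\[
c(n)=n^{-1/2-y}\sum_j\beta_j(n)q_j(y\log n).
\]
Here $q=(q_j)$ is a tuple of polynomials of degree at most $20$. If $|q|$ is the norm of its vector of coefficients, then $V|q(0)|^2+|q|^2\asymp|\mathbf z|^2$. Note that $c(n)\ll|\mathbf z|n^{\theta-1/2}$.

\smallskip\noindent\textbf{Case 1}: $y\le y_0$, where $y_0$ is a small constant. Choose $C_3$ large, and then $C_4$ larger, in terms of $\theta$. A prime $p>|\mathbf z|^{C_3}$ contributes to the phase a variable bounded by $1$, of variance $\frac12\sum_m|c(p^m)|^2$. Hence $|\varphi(\mathbf z)|\le e^{-c\Sigma}$, where
\[
\Sigma=\sum_{p>|\mathbf z|^{C_3}}\sum_m|c(p^m)|^2\ge\sum_{\log n>U}|c(n)|^2-1,\qquad U=C_4\log|\mathbf z|.
\]
By B3 and partial summation, the last sum equals
\[
I+O\Big(\frac1U\int_{yU}^{yU+1}|q(u)|^2e^{-2u}du\Big),\qquad I=\int_{yU}^\infty\sum_j\xi_j|q_j(u)|^2e^{-2u}\frac{du}u.
\]
To put the error in this form, we applied the equivalence of norms on polynomials of bounded degree to $q(yU+\cdot)$. The error is $O((y+1/U)I)$, so $\Sigma\ge I/2-1$.

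If $|\mathbf z|\le V^2$, then $yU\le\sqrt y$ and $I\gg V|q(0)|^2+|q|^2\gg|\mathbf z|^2$. If $|\mathbf z|>V^2$, then $I\gg|q|^2e^{-3yU}\gg|\mathbf z|^{3/2-3C_4y}\ge|\mathbf z|$. In both cases $\Sigma\gg|\mathbf z|$, which is enough.

\smallskip\noindent\textbf{Case 2}: $y\ge y_0$. By compactness, it is enough to work near one value of $(y,\mathbf z/|\mathbf z|)$. For this value, infinitely many primes $p$ have some $c(p^m)\ne0$. Indeed, this property depends only on the tuple $q(y\,\cdot)$ up to a scalar. Every such tuple also occurs for $y=y_0$ with $|\mathbf z|$ arbitrarily large, and there $\Sigma>0$.

For such a prime, the phase $\re\sum_mc(p^m)e^{im\tau}$ is a non-constant function of $\tau$. By B1, its derivative is a rational function of $e^{i\tau}$ whose degree is bounded in terms of $d$ and $J$. So the zeros of the derivative have order less than some $m_0=m_0(d,J)$. By van der Corput's lemma \cite[Chapter VIII]{St}, the factor of $\varphi$ at $p$ is $O_p(|\mathbf z|^{-1/m_0})$, uniformly near the chosen value. We conclude by taking $\lceil Am_0\rceil$ such primes.
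\end{proof}

\begin{lem}\label{SmallBall}
Let $f=F$ and $\p=\p_\X$. For $j\ne k$, the density of $\re(p_j(2)-p_k(2))$ is $O(V^{-1/2})$. Moreover, for $z\in\D$ and $0<u\le1/2$,
\[
\pr\big(|f_\p(z)|\le uS_\p(z)\big)\ll u^2V^{-1/2},\qquad\pr\big(\phi(\p)\le u\big)\ll u^{40}V^{-1/2}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{Density} and translation invariance, the density of $\p(z)$ at $(w_j)$ is $\ll\prod_jV^{-1}(1+|w_j|/\sqrt V)^{-10}$. This gives the first claim, at any point $z\in\D$. It also gives the second when $u\gg1$, because two terms of $f_\p(z)$ must then have comparable size.

Let $u$ be small, and suppose that the $j$-th term is the largest. Given the other coordinates, $w_j$ must lie within $O(u)$ of a fixed coset of $2\pi i\mathbb Z$. Integration over $w_j$ gives $O(u^2V^{-1/2})$.

Finally, $\phi\le u$ implies $g\le C$. Suppose that the $j$-th term is the largest at $z=2$. We have $f_\p^{(i)}(2)=b_je^{p_j(2)}p_j^{(i)}(2)+\cdots$, where the omitted terms involve only lower derivatives of $p_j$ and the other $p_k$. So each of $p_j'(2),\dots,p_j^{(20)}(2)$ in turn is confined to a disc of radius $O(u)$. Integrating the density of Lemma \ref{Density} gives $O(u^{40})$ from these variables, and $O(V^{-1/2})$ from the condition $g\le C$.
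\end{proof}

\subsection{Proof of Theorem \ref{Expansion}}
Put $\M(\sigma)=\E\log|F(\sigma,\X)|$. By Lemmas \ref{Moments} and \ref{SmallBall}, $\E\big|\log|F(s,\X)|\big|$ is locally bounded. So $\M(\re s)=\E\log|F(s,\X)|$ is subharmonic, and its Laplacian is $2\pi$ times the mean distribution of the zeros. Hence $\M$ is convex and
\begin{equation}\label{Jensen}
n_F(\sigma)=-\frac1{2\pi}\M'(\sigma+0)+O(1).
\end{equation}
Let $y=1/G\to0$, so that $V=\log G$. We shall prove that, for every $A$,
\begin{equation}\label{Mexp}
\M(\hf+y)=\sum_{m=0}^AI_mV^{(1-m)/2}+O_A(V^{-A/2}),\qquad I_0=\E\max_j\mathcal N_j.
\end{equation}
By convexity, $\M'$ lies between the difference quotients with increments $\pm yV^{-A'}$. Taking $A$ much larger than $A'$ shows that \eqref{Mexp} may be differentiated term by term. Then \eqref{Jensen} gives the required expansion, with $K_m=(1-m)I_m/(4\pi)$. In particular $K_1=0$.

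Call a quantity \emph{negligible} if it is $O_A(V^{-A})$ for all $A$. For $u\in\mathbb R^J$, let $\mathcal R(u)$ be the mean of $\log|\sum e^{u_j+iv_j}|$ over $v\in[0,2\pi]^J$. By Jensen's formula $\mathcal R(u)\ge\max u_j$, so the mean of the absolute value of the integrand is $O(1+|u|)$.

Let $q_0$ be the density of $(\log|b_jL_j(\hf+y,\X)|)_j$, and put $\hat q_0(x)=\int q_0(u)e^{ix\cdot u}du$. Apply Poisson summation, in the imaginary parts, to the density of $(\log L_j(\hf+y,\X))_j$. By Lemma \ref{Density}, the non-zero frequencies make a negligible contribution. Thus $\M(\hf+y)=\int\mathcal Rq_0$ up to a negligible error. Let $\chi_0$ be a fixed smooth even function, supported in a small ball and equal to $1$ near $0$. By the same lemma, we may replace $q_0$ by the function $q$ with $\hat q=\chi_0\hat q_0$.

We now replace $\mathcal R(u)$ by $\max u_j$. Let $Z_j$ be independent standard complex Gaussians, and put $Y_j=\log|Z_j|-\E\log|Z_j|$. The sum $\sum Z_je^{u_j}$ is Gaussian of variance $\sum e^{2u_j}$. The minimum of the $|Z_j|^2e^{-2u_j}$ is exponential of rate $\sum e^{2u_j}$ (the ``Gumbel-max'' identity). Therefore
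\[
\E\mathcal R(u+Y)=\frac12\log\sum_je^{2u_j}=\E\max_j(u_j-Y_j).
\]
Let $\psi$ be the characteristic function of $Y$, which is analytic and non-zero near $0$. We may write $q$ as the convolution of the law of $Y$ with a Schwartz function. The last identity then gives
\begin{equation}\label{tomax}
\int\mathcal R(u)q(u)\,du=\int\max_ju_j\ q_1(u)\,du,\qquad\hat q_1(x)=\hat q(x)\frac{\psi(-x)}{\psi(x)}.
\end{equation}

It remains to expand $\hat q_1$. By B3 and partial summation, the covariances of the $\log|L_j(\hf+y,\X)|$ are
\[
\frac12\re\sum_n\frac{\beta_j(n)\overline{\beta_k(n)}}{n^{1+2y}}=\frac12\delta_{j,k}\xi_jV+c_{j,k}'+O(yV).
\]
The logarithm of their characteristic function is a sum over primes. Each local variable is $O(p^{\theta-1/2})$. So the terms of degree at least $3$ in $x$ converge uniformly for complex $(x,y)$ near $(0,0)$, and are holomorphic there. Put $h=(\log|b_j|)_j$. We conclude that
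\[
\hat q_1(x)=\chi_0(x)\exp\Big(-\frac V4\sum_j\xi_jx_j^2+ih\cdot x+\Xi(x)+O(yV)\Big).
\]
Here $\Xi(x)=O(|x|^2)$ is analytic and independent of $y$ and of the $b_j$. The error term is holomorphic, with the stated bound, in a fixed complex neighbourhood of the support of $\chi_0$.

Let $\Xi_m$ be the homogeneous part of degree $m$ of $e^{ih\cdot x+\Xi(x)}$. By Taylor's theorem,
\[
\hat q_1(x/\sqrt V)=e^{-\frac14\sum\xi_jx_j^2}\sum_{m=0}^A\Xi_m(x)V^{-m/2}+O(V^{-(A+1)/2})
\]
in every Schwartz seminorm. Since $\max u_j$ is homogeneous of degree one, inserting this in \eqref{tomax} proves \eqref{Mexp}.

Finally, the only part of $\Xi_2$ that depends on the $b_j$ is $-(h\cdot x)^2/2$. Its contribution to $I_2$ is the quadratic Taylor term of $\E\max_j(\mathcal N_j+h_j)$. For $J=2$ this equals $(h_1-h_2)^2/(2\sqrt{\pi(\xi_1+\xi_2)})$. Thus
\[
K_2=K'-\frac{(\log|b_1/b_2|)^2}{8\pi^{3/2}\sqrt{\xi_1+\xi_2}},
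\]
with $K'$ independent of $b_1$ and $b_2$. This proves the last assertion of the theorem.\qed

\begin{thebibliography}{99}

\bibitem{BH} E. Bombieri and D. A. Hejhal, \emph{On the distribution of zeros of linear combinations of Euler products}, Duke Math. J. 80 (1995), 821--862.

\bibitem{BJ} V. Borchsenius and B. Jessen, \emph{Mean motions and values of the Riemann zeta function}, Acta Math. 80 (1948), 97--166.

\bibitem{DH} H. Davenport and H. Heilbronn, \emph{On the zeros of certain Dirichlet series}, J. London Math. Soc. 11 (1936), 181--185, 307--312.

\bibitem{DKN} I. Diakonikolas, D. M. Kane and J. Nelson, \emph{Bounded independence fools degree-2 threshold functions}, Proceedings of FOCS 2010, 11--20.

\bibitem{Ha} A. J. Harper, \emph{Sharp conditional bounds for moments of the Riemann zeta function}, arXiv:1305.4618.

\bibitem{He} D. A. Hejhal, \emph{On a result of Selberg concerning zeros of linear combinations of $L$-functions}, Internat. Math. Res. Notices (2000), no. 11, 551--577.

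\bibitem{He2} D. A. Hejhal, \emph{On the horizontal distribution of zeros of linear combinations of Euler products}, C. R. Math. Acad. Sci. Paris 338 (2004), 755--758.

\bibitem{Ji} Y. Jiang, \emph{On Hypothesis H of Rudnick and Sarnak}, arXiv:2507.20653.

\bibitem{La} Y. Lamzouri, \emph{Isolated zeros of the Riemann zeta function and zeros of linear combinations of Dirichlet $L$-functions}, arXiv:2610.26841.

\bibitem{LL} Y. Lamzouri and Y. Lee, \emph{The number of zeros of linear combinations of $L$-functions near the critical line}, arXiv:2010.10490.

\bibitem{Le} Y. Lee, \emph{On the zeros of Epstein zeta functions near the critical line}, arXiv:1811.01613.

\bibitem{Le2} Y. Lee, \emph{Discrepancy bounds for the distribution of $L$-functions near the critical line}, arXiv:2304.03415.

\bibitem{MP} J. Maynard and K. Pratt, \emph{Half-isolated zeros and zero-density estimates}, arXiv:2206.11729.

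\bibitem{RS} M. Radziwi\l\l\ and K. Soundararajan, \emph{Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. 202 (2015), 1029--1068.

\bibitem{Se} A. Selberg, \emph{Contributions to the theory of the Riemann zeta-function}, Arch. Math. Naturvid. 48 (1946), 89--155.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.

\end{thebibliography}

\end{document}
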